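\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\geq 0}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Whittaker Modules over Kac--Moody Algebras]{Simple and Standard Whittaker Modules over Symmetrizable Kac--Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

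\begin{abstract}
We classify the simple non-singular Whittaker modules over every symmetrizable Kac--Moody algebra, including all affine types at all levels. In indefinite type, and in affine type at non-critical level, such a module is determined by the action of the center and of the Casimir operator. For an arbitrary character of the nilradical, we express the composition multiplicities of all standard Whittaker modules as multiplicities of Verma modules over an explicit Kac--Moody subalgebra. The main tool is Backelin's passage from highest weight modules to Whittaker vectors in their completions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\g=\mf n^-\oplus\h\oplus\mf n$ be a complex Kac--Moody algebra and $\zeta$ a character of $\mf n$. A {\em Whittaker module} is a module generated by a vector on which $\mf n$ acts through $\zeta$. The character is {\em non-singular} if it is non-zero on every simple root space.

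When $\g$ is finite dimensional, these modules are well understood. Kostant \cite{Ko78} showed that for non-singular $\zeta$ the simple ones correspond to central characters. For general $\zeta$, McDowell \cite{Mc85} and Mili\v{c}i\'c--Soergel \cite{MS97} realized the simple modules as tops of {\em standard Whittaker modules}, which are induced from Kostant's modules over a Levi subalgebra. The composition multiplicities of the standard modules were found in \cite{MS97} for integral weights, and by Backelin \cite{B97} in general. Backelin's functor sends a module in the category $\mc O$ to the space of generalized Whittaker vectors in its completion.

Chen and Cheng \cite{CC25} recently carried this program over to the queer Lie superalgebras. They classify simple modules by means of a grading element in the center of the Levi subalgebra. They then transfer multiplicities from $\mc O$ by showing that Backelin's functor commutes with parabolic induction. Their method is the starting point of the present paper.

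For infinite dimensional $\g$, the first obstacle is Kostant's theorem itself, whose proof rests on the large center of $U(\g)$. Adamovi\'c, L\"u and Zhao \cite{ALZ16} classified the simple non-singular Whittaker modules in type $A_1^{(1)}$, and Chen, Ge, Li and Wang \cite{CGLW24} did so in type $A_N^{(1)}$. As far as we know, the problem has remained open for general affine algebras and for all algebras of indefinite type, as has the multiplicity problem for standard modules in this generality. The imaginary Whittaker modules of \cite{Ch08} are attached to a different triangular decomposition and are not considered here.

\subsection{The goal}
We solve both problems for all symmetrizable Kac--Moody algebras.

\subsubsection{Non-singular characters}
Let $\g$ be indecomposable and infinite dimensional, and let $\zeta$ be non-singular. Theorem \ref{thm::nonsing} gives the following list of simple Whittaker modules.
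\begin{itemize}
\item In indefinite type, there is exactly one for each character of the center of $\g$ and each eigenvalue of the Casimir operator.
\item In affine type, twisted or not, there is exactly one for each non-critical level and each eigenvalue of the Casimir operator.
\item At the critical level, they are parametrized freely by the eigenvalues of an explicit infinite family of Segal--Sugawara operators on the Whittaker vector.
\end{itemize}

In the first two cases, the central data cut out a quadric in $\h^*$ instead of a finite Weyl group orbit. We therefore apply Backelin's construction to all simple Verma modules on this quadric at once. A Whittaker vector then gives a polynomial function on the quadric. This function is invariant under the Weyl group, and it is constant because that group is large.

Whittaker vectors in completed Verma modules go back to \cite{Ko78}; for affine algebras see \cite{Et99}. Our lemma on the Weyl group is a variant of the density theorem of Benoist and de la Harpe \cite{BH04}. At the critical level we combine the Feigin--Frenkel theorem \cite{FF92} with a computation of symbols. For untwisted algebras, the action of the Feigin--Frenkel center on modules of this kind also appears in Zhu's work \cite{Zh17}.

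\subsubsection{Singular characters}
Let $J$ be the set of vertices on which $\zeta$ is non-zero, and let $\mf l$ be the corresponding Levi subalgebra. Write $J=J_f\sqcup J_\infty$, where $J_f$ is the union of the connected components of finite type. Let $K$ be the set of vertices which neither lie in $J_\infty$ nor are adjacent to it.

Theorem \ref{thm::mult} shows that the composition multiplicities of every standard Whittaker module are those of a Verma module over the Kac--Moody algebra $\g_K$, taken at the $J_f$-antidominant weights. In particular, they do not depend on the Whittaker module chosen on $J_\infty$. This has no finite dimensional counterpart. The reason is that parabolic induction across the vertices adjacent to $J_\infty$ always preserves simplicity (Theorem \ref{thm::ind}).

The tops of the standard modules are exactly the simple Whittaker modules on which the center of $\mf l$ acts locally finitely (Theorem \ref{thm::cls}). We show that this condition is automatic if $\zeta$ is non-singular, and also for affine algebras at non-critical level. In the remaining cases we do not classify the simple modules which fail it.

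\subsection{Organization}
Section \ref{sect::pre} fixes notation and states the finite dimensional results that we use. Section \ref{sect::nonsing} treats non-singular characters, with the critical level in Subsection \ref{sect::crit}. In Section \ref{sect::std} we pass to arbitrary characters, construct the Backelin functor and compute the multiplicities.

\section{Preliminaries}\label{sect::pre}
This section collects the background needed later. The ground field is $\C$. All simple modules below have countable dimension, so their endomorphisms are scalars by Dixmier's version of Schur's lemma.

\subsection{Kac--Moody algebras}
We follow \cite{Kac90}. Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Let $\g=\g(A)$ have Chevalley generators $e_i,f_i$, simple roots $\Pi=\{\alpha_i\}$ and simple coroots $\alpha_i^\vee$. Put $\mf b^-=\h\oplus\mf n^-$ and $\g'=[\g,\g]$. We write $\mf c\subseteq\h$ for the center of $\g$ and $V\subseteq\h^*$ for the span of $\Pi$, which is the annihilator of $\mf c$. Fix a standard invariant form $(\_,\_)$, rational on the roots, and put $|\mu|^2=(\mu,\mu)$. The Weyl group $W$ has the dot-action $w\cdot\mu=w(\mu+\rho)-\rho$.

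An indecomposable matrix is of {\em infinite type} if it is affine or indefinite. In this case \cite[Theorem 4.3]{Kac90} gives, for $\beta\in\N\Pi$,
\begin{align}\label{eq::inf}
\langle\beta,\alpha_i^\vee\rangle\geq0\text{ for all }i\quad\Longrightarrow\quad\langle\beta,\alpha_i^\vee\rangle=0\text{ for all }i,
\end{align}
and in indefinite type this forces $\beta=0$. In affine type, $\delta$ is the basic imaginary root and $c$ is the canonical central element. A weight $\la$ is {\em critical} if $(\la+\rho,\delta)=0$, that is, if its level $\la(c)$ equals $-h^\vee$. In indefinite type every weight is regarded as non-critical.

A module is {\em smooth} if each vector is killed by $\g_\alpha$ for almost all $\alpha>0$. On smooth modules the Casimir operator
\begin{align}\label{eq::cas}
\Omega=q+2\sum_{\alpha>0}\sum_k f_\alpha^{(k)}e_\alpha^{(k)}
\end{align}
is defined and commutes with $\g$. Here the inner sum runs over dual bases of $\g_{-\alpha}$ and $\g_\alpha$, and $q\in U(\h)=\C[\h^*]$ is given by $q(\mu)=|\mu+\rho|^2-|\rho|^2$. On the Verma module $M(\mu)$, with highest weight vector $v_\mu$ and simple top $L(\mu)$, it acts by $q(\mu)$. By \cite{KK79}, $M(\mu)$ is simple if and only if
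\begin{align}\label{eq::KK}
2(\mu+\rho,\beta)\neq n(\beta,\beta)\quad\text{for all roots $\beta>0$ and all }n\in\Z_{>0}.
\end{align}

A subset $J\subseteq I$ gives a decomposition $\g=\mf u_J^-\oplus\mf l_J\oplus\mf u_J$ with $\h\subseteq\mf l_J$, and a parabolic subalgebra $\mf p_J=\mf l_J\oplus\mf u_J$. Choose $H_J\in\h$ with $\alpha_i(H_J)=0$ for $i\in J$ and $\alpha_i(H_J)=1$ otherwise. It lies in the center $\mf z(\mf l_J)$ of $\mf l_J$. We write $U(\mf u_J^-)_r$ for the eigenspace of $\ad H_J$ with eigenvalue $-r$.

After an orthogonal splitting of $\h$, the algebra $\mf l_J$ is the direct sum of an abelian algebra and of the Kac--Moody algebras $\g_C$ of the connected components $C$ of $J$. If $\Omega_C$ is the Casimir operator of $\g_C$, then \eqref{eq::cas} shows that
\begin{align}\label{eq::casLevi}
\Omega=\sum_C\Omega_C+z\quad\text{on vectors killed by }\mf u_J,
\end{align}
for a fixed $z\in U(\mf z(\mf l_J))$.

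\subsection{Whittaker modules}\label{sect::filt}
Let $\zeta$ be a character of $\mf n$. For a $\g$-module $M$, set
\[\Wh(M)=\{v\in M\mid xv=\zeta(x)v\text{ for all }x\in\mf n\}.\]
A {\em Whittaker module} is a quotient of $Q_\zeta=U(\g)\otimes_{U(\mf n)}\C_\zeta$. We denote the image of the generator by $1_\zeta$. Whittaker modules are smooth, since $\zeta$ vanishes on all non-simple root spaces.

Give degree $1-j$ to the elements of $\g$ of height $j$, where $\h$ has height $0$. This defines the {\em Kazhdan filtration} on $U(\g)$, which satisfies $[F_r,F_s]\subseteq F_{r+s-1}$. By the PBW theorem, the induced filtration on $Q_\zeta$ has $F_{-1}=0$, $F_0=\C1_\zeta$ and $\gr Q_\zeta=S(\mf b^-)$. If $x\in\mf n$ has height $j$, then $(x-\zeta(x))u1_\zeta=[x,u]1_\zeta$. Thus $x-\zeta(x)$ lowers the filtration by $j$, and it induces a derivation $D_x$ of $\gr Q_\zeta$ of degree $-j$.

\begin{lem}\label{lem::crit}
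Let $M$ be a non-zero Whittaker module. If $\Wh(M)=\C1_\zeta$, then $M$ is simple.
\end{lem}
\begin{proof}
In a non-zero submodule, a non-zero vector of least filtration degree is a Whittaker vector. Hence the submodule contains $1_\zeta$.
\end{proof}

For a weight module $M$ with finite dimensional weight spaces, the completion $\ov M=\prod_\mu M_\mu$ is again a $\g$-module. On a smooth vector of $\ov M$, the operator $\Omega$ acts componentwise.

\begin{lem}\label{lem::wmu}
If $M(\mu)$ is simple, then $\Wh(\ov{M(\mu)})$ is one-dimensional. It is spanned by a vector $w_\mu$ whose component of weight $\mu$ is $v_\mu$.
\end{lem}
\begin{proof}
The contravariant form identifies $\ov{M(\mu)}$ with the full dual of $M(\mu)$. Whittaker vectors become the functionals on which $\mf n^-$ acts by a fixed character. Since $M(\mu)$ is free over $U(\mf n^-)$ on $v_\mu$, there is exactly one such functional with value $1$ at $v_\mu$.
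\end{proof}

\subsection{Results of Kostant and Backelin}\label{sect::KB}
Let $\mf l$ be a finite dimensional reductive Lie algebra and let $\zeta$ be non-singular. We view the center $Z(\mf l)$ of $U(\mf l)$ as the algebra of dot-invariant polynomials on $\h^*$. We use the following facts.
\begin{itemize}
\item[(K1)] The universal Whittaker module $Q_\zeta$ is free over $Z(\mf l)$. Every Whittaker module has the form $Q_\zeta/\mf aQ_\zeta$ for an ideal $\mf a\subseteq Z(\mf l)$, and its Whittaker vectors form $Z(\mf l)1_\zeta$. In particular, there is one simple Whittaker module $Y_{\mf l}(\la)$ for each dot-orbit of weights $\la$ \cite[Sections 2, 3]{Ko78}.
\item[(K2)] Let $N$ be an $\mf l$-module killed by a prime ideal of $Z(\mf l)$ with zero set $Z\subseteq\h^*$, and let $E$ be a finite dimensional weight module. If $b\in Z(\mf l)$ vanishes on $Z+\nu$ for all weights $\nu$ of $E$, then a power of $b$ kills $E\otimes N$ \cite{Ko75}, \cite[Section 2]{BG80}.
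\item[(B)] For $M$ in the category $\mc O$ of $\mf l$, let $\Gamma_{\mf l}(M)\subseteq\ov M$ consist of the vectors killed by a power of the kernel of $\zeta$ in $U(\mf n\cap\mf l)$. The functor $\Gamma_{\mf l}$ is exact and commutes with tensoring by finite dimensional weight modules. It sends the Verma module $M_{\mf l}(\la)$ to $Y_{\mf l}(\la)$. It sends the simple module $L_{\mf l}(\la)$ to $Y_{\mf l}(\la)$ if $\la$ is antidominant, and to zero otherwise \cite[Section 3, Proposition 6.9]{B97}.
\end{itemize}
Here $\la$ is {\em antidominant} if $\langle\la+\rho,\alpha^\vee\rangle\notin\Z_{>0}$ for all positive roots $\alpha$ of $\mf l$.

\section{Non-singular Whittaker modules}\label{sect::nonsing}
We now prove the Kac--Moody version of Kostant's theorem. Until Subsection \ref{sect::nonsingcls}, the matrix $A$ is indecomposable of infinite type and $\zeta$ is non-singular.

\subsection{The quadric of a weight}
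For a non-critical weight $\la$, put
\[X=X_\la=\{\mu\in\la+V\mid q(\mu)=q(\la)\}.\]
This set is stable under the dot-action of $W$. Let $X^\circ$ be the set of $\mu\in X$ for which $M(\mu)$ is simple.

\begin{lem}\label{lem::quadric}
\begin{enumerate}
\item[(a)] The polynomial $q-q(\la)$ on $\la+V$ is square-free of degree two, and $X$ is connected.
\item[(b)] Suppose that the numbers $\langle\nu,\alpha_i^\vee\rangle$ are integers, not all zero. Then $(\_,\nu)$ is non-constant on each irreducible component of $X$.
\item[(c)] The complement of $X^\circ$ in $X$ is a countable union of nowhere dense closed subsets. In particular, $X^\circ$ is Zariski dense in $X$.
\end{enumerate}
\end{lem}
\begin{proof}
The polynomial has degree two, because the form on $V$ is non-zero. If it is irreducible, then $X$ is irreducible and lies in no hyperplane of $\la+V$, which gives (a) and (b). It is irreducible in affine type, since $q(\mu+t\delta)=q(\mu)+2t(\la+\rho,\delta)$ on $\la+V$. It is also irreducible whenever the form on $V$ has rank at least three.

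In the remaining case $A$ is indefinite, and the real form on the span of the roots has signature $(1,1)$ modulo its radical. In such a plane, at most two vectors of positive norm can have pairwise non-positive products. Hence $|I|=2$ and $m=a_{12}a_{21}\geq5$. The conic $X$ is then either irreducible or a pair of intersecting isotropic lines. The directions of these lines are irrational, because $m(m-4)$ is not a square. This proves (a) and (b).

For (c) we use \eqref{eq::KK}. By (b), each equation there defines a nowhere dense subset of $X$ unless $\beta$ is orthogonal to $V$. In that case $A$ is affine and $\beta$ is a multiple of $\delta$. The equation then has no solution in $X$, as $\la$ is non-critical.
\end{proof}

\begin{lem}\label{lem::const}
Every regular function on $X$ which is invariant under the dot-action of $W$ is constant.
\end{lem}
\begin{proof}
Let $\mf L$ be the Lie algebra of the Zariski closure of $W$ in $GL(\h^*)$. Its elements are skew-symmetric and have image in $V$. So $\mf L\subseteq\bigwedge^2V$, where
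\[(a\wedge b)(x)=(a,x)b-(b,x)a.\]
It suffices to find $\gamma\in V$ such that $\gamma\wedge V\subseteq\mf L$ and $(\mu+\rho,\gamma)\neq0$ on a dense open subset of $X$. Indeed, at a point $\mu$ of this subset, $\mf L(\mu+\rho)$ contains the tangent space $\{b\in V\mid(b,\mu+\rho)=0\}$ of $X$. An invariant function therefore has zero differential there, and $X$ is connected.

In affine type, the translations in $W$ are the operators $\exp(\delta\wedge a)$, where $a$ runs over a lattice spanning $V$ modulo $\delta$ \cite[Section 6.5]{Kac90}. So $\gamma=\delta$ works.

Let $A$ be indefinite and put $R=V\cap V^\perp$. The image of $W$ in $GL(V/R)$ is infinite. Otherwise it would preserve a positive definite real form, and $A$ would have a positive semidefinite symmetrization. Hence there are $t\in\mf L$ and a simple root $\alpha$ with $y:=t(\alpha)\notin R$. Note that $(y,\alpha)=0$.

For a real root $\beta$ and $t'\in\bigwedge^2V$, the element $t'-s_\beta t'$ is a non-zero scalar times $\beta\wedge t'(\beta)$. Since $\mf L$ is $W$-stable,
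\begin{align}\label{eq::move}
t'\in\mf L\quad\Longrightarrow\quad\beta\wedge t'(\beta)\in\mf L.
\end{align}
Thus $\alpha\wedge y\in\mf L$. Applying \eqref{eq::move} to this element, first with $\beta$ and then with $\alpha$, gives
\[(\alpha,\beta)^2\,\alpha\wedge y+(y,\beta)(\alpha,\alpha)\,\alpha\wedge\beta\in\mf L.\]
So $\alpha\wedge\beta\in\mf L$ for every real root $\beta$ with $(y,\beta)\neq0$.

These roots exist, as $y\notin R$, and their span is $W$-stable. Indeed, a reflection either has its root among them, or fixes $y$ and permutes them. A $W$-stable subspace of $V$ which is not contained in $R$ contains a simple root, and so equals $V$ by the indecomposability of $A$. Therefore $\alpha\wedge V\subseteq\mf L$, and $\gamma=\alpha$ works by Lemma \ref{lem::quadric}(b).
\end{proof}

\subsection{Indefinite type and non-critical levels}
For a non-critical weight $\la$, define
\[Y(\la)=Q_\zeta\Big/\Big((\Omega-q(\la))Q_\zeta+\sum_{z\in\mf c}(z-\la(z))Q_\zeta\Big).\]
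By Lemma \ref{lem::wmu}, each $\mu\in X^\circ$ gives a homomorphism
\[\varphi_\mu:Y(\la)\longrightarrow\ov{M(\mu)},\qquad1_\zeta\mapsto w_\mu.\]
In particular $Y(\la)\neq0$.

\begin{lem}\label{lem::sep}
The kernels of the maps $\varphi_\mu$, for $\mu\in X^\circ$, have zero intersection.
\end{lem}
\begin{proof}
Choose affine coordinates on $\la+V$ in which $q-q(\la)$ is monic of degree two in the first coordinate. Lift the polynomials of degree at most one in that coordinate to a subspace $P\subseteq U(\h)$. By Lemma \ref{lem::quadric}(a), restriction $P\to\C[X]$ is injective.

Modulo the elements $z-\la(z)$, every $p\in U(\h)$ can be written as $p_0+p_1(q-q(\la))$, with $p_0\in P$ and $\deg p_1\leq\deg p-2$. By \eqref{eq::cas}, the vector $(q-q(\la))1_\zeta\in Y(\la)$ is a linear combination of the vectors $f_i1_\zeta$. Moving $f_i$ to the left of $p_1$ and inducting on $\deg p$, we obtain $Y(\la)=U(\mf n^-)P1_\zeta$.

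Write a non-zero $v\in Y(\la)$ as $\sum_\beta u_\beta1_\zeta$ with $u_\beta\in U(\mf n^-)_{-\beta}\otimes P$. Choose $\beta$ of least height with $u_\beta\neq0$. The component of weight $\mu-\beta$ of $\varphi_\mu(v)$ is $u_\beta(\mu)v_\mu$, where $u_\beta(\mu)\in U(\mf n^-)$ is obtained by evaluating $P$ at $\mu$. This is non-zero for some $\mu\in X^\circ$, by Lemma \ref{lem::quadric}(c).
\end{proof}

\begin{prop}\label{prop::noncrit}
We have $\Wh(Y(\la))=\C1_\zeta$. Hence $Y(\la)$ is simple.
\end{prop}
\begin{proof}
For $v\in Y(\la)$, write the component of weight $\mu$ of $\varphi_\mu(v)$ as $p_v(\mu)v_\mu$. Then $p_v=0$ if $v\in\mf n^-Y(\la)$, and $p_v=p$ if $v=p1_\zeta$ with $p\in U(\h)$. So $p_v$ always extends to a regular function on $X$.

Now let $v$ be a Whittaker vector. Fix $i\in I$, and write $\mf l_i,\mf u_i^-$ for the subalgebras attached to $\{i\}$. Since $Y(\la)=U(\mf u_i^-)U(\mf l_i)1_\zeta$, the quotient $Y(\la)/\mf u_i^-Y(\la)$ is a non-singular Whittaker module over $\mf l_i$, generated by the image of $1_\zeta$. The image of $v$ is a Whittaker vector in it. By (K1), there is $b\in Z(\mf l_i)$ with
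\[v\equiv b1_\zeta\pmod{\mf u_i^-Y(\la)}.\]
So $p_v$ is the restriction to $X$ of the Harish-Chandra image of $b$, which is invariant under the dot-action of $s_i$.

As $i$ is arbitrary, Lemma \ref{lem::const} shows that $p_v$ is a constant $a$. By Lemma \ref{lem::wmu}, $\varphi_\mu(v)=aw_\mu=\varphi_\mu(a1_\zeta)$ for all $\mu\in X^\circ$. Lemma \ref{lem::sep} gives $v=a1_\zeta$, and Lemma \ref{lem::crit} gives simplicity.
\end{proof}

\subsection{The critical level}\label{sect::crit}
In this subsection $\g$ is affine. Fix $d\in\h$ with $\alpha_i(d)=1$ for all $i$, so that $\g=\g'\oplus\C d$. Let $Q'$ be the universal Whittaker module over $\g'$ of level $-h^\vee$, with its Kazhdan filtration.

\subsubsection{The principal realization}
By \cite[Chapter 8]{Kac90}, there is a finite dimensional simple Lie algebra $\mf s$ with an automorphism $\sigma$ of finite order, and a corresponding cyclic grading $\mf s=\bigoplus\mf s_j$, such that
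\[\g'=\bigoplus_{j\in\Z}\mf s_jz^j\oplus\C c,\]
where $\mf s_jz^j$ has height $j$. We have $\zeta(xz)=(\Lambda,x)$ for $x\in\mf s_1$, where $\Lambda\in\mf s_{-1}$ is a cyclic element. This element is regular semisimple in $\mf s$ \cite[Section 14.3]{Kac90}.

The algebra $\gr Q'$ is the algebra of polynomial functions on the space of series
\[\xi=\Lambda z^{-1}+\sum_{j\geq0}\xi_jz^j,\qquad\xi_j\in\mf s_j,\]
where linear functions of $\xi_j$ have degree $j+1$. For $x\in\mf n$, the derivation $D_x$ is the vector field $\xi\mapsto[\xi,x]$.

Let $P_1,\dots,P_N$ be homogeneous free generators of $\C[\mf s]^{\mf s}$, of degrees $n_1,\dots,n_N$. Expand
\[P_k(z\xi)=\sum_{s\geq0}p_{k,s}z^s.\]
The function $p_{k,s}$ has degree $s$ and is killed by every $D_x$. We have $p_{k,0}=P_k(\Lambda)$. For $s\geq1$,
\begin{align}\label{eq::lin}
p_{k,s}=dP_k(\Lambda)(\xi_{s-1})+(\text{a polynomial in }\xi_0,\dots,\xi_{s-2}).
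\end{align}

As $\Lambda$ is regular, the forms $dP_k(\Lambda)$ span the annihilator of $[\Lambda,\mf s]$ \cite{Ko63}. For each $s\geq1$, choose indices $k$ for which the restrictions of these forms to $\mf s_{s-1}$ are a basis of the annihilator of $[\Lambda,\mf s_s]$. Let $\mc E$ be the set of all chosen pairs $(k,s)$. Complete each basis to a basis of $\mf s_{s-1}^*$, and denote the added linear functions of $\xi_{s-1}$ collectively by $y$. Those of degree $s$ restrict to coordinates on $[\Lambda,\mf s_s]$. By \eqref{eq::lin},
\begin{align}\label{eq::poly}
\gr Q'=\C[\,p_{k,s}\mid(k,s)\in\mc E\,]\otimes\C[y]
\end{align}
is a polynomial algebra on the indicated generators.

\subsubsection{Segal--Sugawara operators}
By the Feigin--Frenkel theorem \cite{FF92}, \cite[Chapters 3, 8]{Fr07}, each $P_k$ is the symbol of a central vector, of conformal weight $n_k$, in the vacuum vertex algebra of $\mf s$ at the critical level. Smooth $\g'$-modules of level $-h^\vee$ are $\sigma$-twisted modules over this vertex algebra \cite{Li96}. Let $S_{k,s}$ be the mode of height $n_k-s$ of the twisted field of the $k$-th central vector. It commutes with $\g'$, and on smooth $\g$-modules it satisfies
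\begin{align}\label{eq::dS}
[d,S_{k,s}]=(n_k-s)S_{k,s}.
\end{align}

Twisted fields are normally ordered products, up to corrections with fewer factors. Thus $S_{k,s}$ is a sum, finite on each vector, of products of at most $n_k$ elements of $\g'$ with total height $n_k-s$. Up to the order of the factors, the products with exactly $n_k$ factors are those obtained by expanding $P_k$ on the generating series of $\g'$.

Two consequences follow. First, the operators $S_{k,s}$ commute with all homomorphisms of smooth modules, and hence with each other. Second, $S_{k,s}$ maps $F_rQ'$ into $F_{r+s}Q'$ and induces multiplication by $p_{k,s}$ on $\gr Q'$.

For $\chi=(\chi_{k,s})\in\C^{\mc E}$, define
\[Y'(\chi)=Q'\Big/\sum_{(k,s)\in\mc E}(S_{k,s}-\chi_{k,s})Q',\qquad Y(\chi)=U(\g)\otimes_{U(\g')}Y'(\chi).\]
As a vector space, $Y(\chi)=\C[d]\otimes Y'(\chi)$.

Since $\Lambda$ is not nilpotent, we may fix $k_0$ with $\kappa:=P_{k_0}(\Lambda)\neq0$. Put $T=S_{k_0,0}$. Then $T1_\zeta=\kappa1_\zeta$, so $T$ acts on $Q'$ by $\kappa$. By \eqref{eq::dS},
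\begin{align}\label{eq::T}
T\big(g(d)\otimes v\big)=\kappa\,g(d-n_{k_0})\otimes v,\qquad g\in\C[d],\ v\in Q'.
\end{align}

\begin{prop}\label{prop::crit}
The $\g'$-module $Y'(\chi)$ and the $\g$-module $Y(\chi)$ are simple. In each of them, the Whittaker vectors form the line $\C1_\zeta$.
\end{prop}
\begin{proof}
By \eqref{eq::poly}, $Q'$ is a free module over the polynomial algebra on the operators $S_{k,s}-\chi_{k,s}$, with a filtered basis lifting the monomials in $y$. Hence $\gr Y'(\chi)\cong\C[y]$. The symbol $f\in\C[y]$ of a non-zero Whittaker vector is killed by all $D_x$.

Suppose that $f$ is not constant, and let $j$ be the largest degree of a variable occurring in $f$. For $x\in\mf s_j$, the derivation $D_{xz^j}$ kills the variables of degree less than $j$. It sends each variable of degree $j$ to its value at $[\Lambda,x]$. These variables are coordinates on $[\Lambda,\mf s_j]$, so $D_{xz^j}f\neq0$ for some $x$. This contradiction shows that $\Wh(Y'(\chi))=\C1_\zeta$.

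A Whittaker vector of $Y(\chi)$ generates over $\g'$ a quotient of $Q'$, so it is killed by $T-\kappa$. By \eqref{eq::T}, it lies in $1\otimes Y'(\chi)$. Thus $\Wh(Y(\chi))=\C1_\zeta$ as well. Lemma \ref{lem::crit}, whose proof also applies to $\g'$, gives simplicity.
\end{proof}

\subsection{Classification}\label{sect::nonsingcls}
We can now state the first main theorem. Its second part covers decomposable matrices and all Levi subalgebras.

\begin{thm}\label{thm::nonsing}
Let $\zeta$ be non-singular.
\begin{enumerate}
\item[(1)] Suppose that $A$ is indecomposable of infinite type. The simple Whittaker modules are the modules $Y(\la)$ with $\la$ non-critical, together with, in affine type, the modules $Y(\chi)$ with $\chi\in\C^{\mc E}$. The only isomorphisms among them are
\[Y(\la)\cong Y(\mu)\quad\text{for}\quad\la|_{\mf c}=\mu|_{\mf c}\ \text{ and }\ q(\la)=q(\mu).\]
\item[(2)] Let $\mf l$ be the direct sum of an abelian algebra $\mf z\subseteq\h$ and of indecomposable symmetrizable Kac--Moody algebras $\g_C$. The simple Whittaker $\mf l$-modules are the outer tensor products of a character of $\mf z$ and of simple Whittaker $\g_C$-modules. The factors are uniquely determined.
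\end{enumerate}
\end{thm}
\begin{proof}
The modules in (1) are simple by Propositions \ref{prop::noncrit} and \ref{prop::crit}. They are distinguished by the action of $\mf c$ and $\Omega$ and, at the critical level, by the action of the $S_{k,s}$ on the Whittaker line.

Let $Y$ be a simple $\mf l$-module generated by a Whittaker vector $w$, and fix $C$. We claim that $Y$ contains a simple $\g_C$-submodule $Y_C$ which is either listed in (1) or, in finite type, one of Kostant's modules. Taking $\mf l=\g_C$, this will complete the proof of (1).

If $C$ has finite type, then $Z(\g_C)$ acts on $Y$ by scalars, and we apply (K1). Otherwise the center of $\g_C$ and $\Omega_C$ act by scalars. Away from the critical level, these scalars come from a non-critical weight $\la$ by Lemma \ref{lem::quadric}(a). Then $U(\g_C)w\cong Y(\la)$.

At the critical level, $T-\kappa$ is locally nilpotent on $Y$ by \eqref{eq::T}, so $T$ is invertible. Let $\mc Z$ be the commutative algebra of operators on $Y$ generated by $T^{-1}$ and all $S_{k,s}$. It is $\Z$-graded by $\ad d$. The kernel and the image of a homogeneous element are $\mf l$-submodules, so every non-zero homogeneous element is bijective. The ratio of two such elements of the same degree commutes with $\mf l$, and is therefore a scalar. So the graded pieces of $\mc Z$ have dimension at most one, and $\mc Z$ is finite over $\C[T^{\pm1}]$. Since $Tw=\kappa w$, the space $\mc Zw$ is finite dimensional. A common eigenvector of $\mc Z$ in it is a Whittaker vector, and it generates a copy of some $Y(\chi)$. The claim follows.

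Write $\mf l=\g_C\oplus\mf l'$. Then $Y=U(\mf l')Y_C$ is a sum of copies of $Y_C$. Hence $Y\cong Y_C\boxtimes Y_1$, where $Y_1=\Hom_{\g_C}(Y_C,Y)$ is a simple $\mf l'$-module. Since $\Wh(Y_C)$ is a line, $w=1_\zeta\otimes w_1$ for a Whittaker vector $w_1\in Y_1$. Induction on the number of summands gives the required decomposition. Conversely, an outer tensor product of simple modules with scalar endomorphisms is simple and determines its factors.
\end{proof}

\begin{rem}\label{rem::derived}
In affine type, \eqref{eq::cas} has the form
\begin{align}\label{eq::casd}
\Omega=a(c+h^\vee)d+\Omega',
\end{align}
where $a\neq0$ and $\Omega'$ involves only $\g'$. At a non-critical level we may solve this for $d$. It follows that $Y(\la)$ restricts to the universal Whittaker $\g'$-module of that level, and that this $\g'$-module is simple. At the critical level, Schur's lemma shows that the $Y'(\chi)$ are all the simple Whittaker $\g'$-modules. So the classification also holds for derived affine algebras.
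\end{rem}

\section{Standard Whittaker modules}\label{sect::std}
In this section $A$ is any symmetrizable generalized Cartan matrix and $\zeta$ is arbitrary. We first classify simple modules. We then treat separately the infinite and the finite part of the support of $\zeta$, and combine the two. Put $J=\{i\mid\zeta(e_i)\neq0\}$, and drop the subscript $J$ from $\mf l_J,\mf u_J^{\pm},\mf p_J$ and $H_J$, where $\mf u_J^+=\mf u_J$.

\subsection{Classification of simple modules}
The restriction of $\zeta$ to $\mf n\cap\mf l$ is non-singular, so Theorem \ref{thm::nonsing} describes the simple Whittaker $\mf l$-modules. For such a module $Y$, the {\em standard Whittaker module} is
\[M(Y)=U(\g)\otimes_{U(\mf p)}Y,\]
where $\mf u$ acts on $Y$ by zero. The element $H$ acts on $Y$ by a scalar, and the $H$-eigenspaces of $M(Y)$ are the spaces $U(\mf u^-)_r\otimes Y$. We call $r$ the {\em depth}. A proper submodule is a sum of $H$-eigenspaces and has no part in depth zero. Hence $M(Y)$ has a unique simple quotient $L(Y)$, from which $Y$ is recovered as the top $H$-eigenspace.

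Part (1) below follows the argument of \cite{Mc85,CC25}.

\begin{thm}\label{thm::cls}
\begin{enumerate}
\item[(1)] The map $Y\mapsto L(Y)$ is a bijection from the isomorphism classes of simple Whittaker $\mf l$-modules to those of simple Whittaker $\g$-modules on which $\mf z(\mf l)$ acts locally finitely.
\item[(2)] Local finiteness holds for every simple Whittaker module if $\zeta$ is non-singular, or if $\g$ is affine and the level is non-critical.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $S$ be a simple Whittaker module on which $\mf z(\mf l)$ is locally finite. The space $\Wh(S)$ is $\mf z(\mf l)$-stable, so it contains a $\mf z(\mf l)$-eigenvector $w$. Then $S=U(\mf u^-)U(\mf l)w$, and $Y=U(\mf l)w$ is the top $H$-eigenspace of $S$. A non-zero proper $\mf l$-submodule of $Y$ would generate a proper submodule of $S$. Thus $Y$ is simple and $S\cong L(Y)$.

(2) The first case is Schur's lemma. Let $\g$ be affine and $\zeta$ singular, so that $\mf l$ is finite dimensional and reductive, with Weyl group $W_J$. Let $S$ be a simple Whittaker module of non-critical level. The noetherian algebra $B=Z(\mf l)$ acts on $\Wh(S)$. Choose a non-zero $w\in\Wh(S)$ whose annihilator $\mf a\subseteq B$ is prime. It suffices to show that $\mf a$ is maximal.

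By (K1), $N=U(\mf l)w$ is free over $B/\mf a$. Let $Z\subseteq\h^*$ be the zero set of $\mf a$. The group $W_J$ permutes its irreducible components transitively. Both $q$ and the level are constant on $Z$, since $\Omega$ and $c$ act on $S$ by scalars.

We claim that no component $Z_1$ of $Z$ lies in $Z+\nu$ for a weight $\nu$ of $U(\mf u^-)_r$ with $r>0$. Otherwise, by dimension, $Z_1=\tau\cdot Z_1+\nu$ for some $\tau\in W_J$. Iterating $m$ times, where $m$ is the order of $\tau$, gives $Z_1=Z_1+\gamma$ with $\gamma=\sum_{i=0}^{m-1}\tau^i\nu$. Here $\gamma\in\Z\Pi$, and $\gamma\neq0$ because $\gamma(H)=-mr$. Constancy of $q$ on $Z_1$ forces $(\gamma,\gamma)=0$ and $(\mu+\rho,\gamma)=0$ for $\mu\in Z_1$. So $\gamma$ is a multiple of $\delta$ and the level is critical, a contradiction.

Now take $b\in B\setminus\mf a$. As $S$ is simple, $w\in U(\g)bw=U(\mf u^-)bN$. Thus, for some $x\in N$ and some $D$,
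\[w-bx\in EN,\qquad\text{where }E=\bigoplus_{r=1}^DU(\mf u^-)_r.\]
The $\mf l$-module $E$ is finite dimensional, and $EN$ is a quotient of $E\otimes N$. By the claim and (K2), some element of $B\setminus\mf a$ kills $EN$. Since $w-bx$ lies in the free $B/\mf a$-module $N$, we get $w=bx$. So $N=bN$, and $b$ is invertible modulo $\mf a$. Hence $\mf a$ is maximal.
\end{proof}

\subsection{Components of infinite type}
The next lemma marks the difference from finite type, where the Casimir operator is locally finite on the corresponding tensor products.

\begin{lem}\label{lem::noeig}
Let $A$ be indecomposable of infinite type, and let $Y$ be a simple non-singular Whittaker module. Let $E=L(\omega)$, where $\omega$ is dominant integral and $\langle\omega,\alpha_i^\vee\rangle\neq0$ for some $i$. Then $\Omega$ has no eigenvector in $E\otimes Y$.
\end{lem}
\begin{proof}
Suppose first that $Y=Y(\chi)$ has critical level. Filter $E\otimes\C[d]\otimes Y'(\chi)$ by the degree in $d$. The algebra $\g'$ preserves this filtration, while $d$ raises the degree of every non-zero vector by one. Moreover, $c+h^\vee$ acts by $\omega(c)\neq0$. By \eqref{eq::casd}, $\Omega$ raises the degree of every non-zero vector, so it has no eigenvector.

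Now let $Y=Y(\la)$ with $\la$ non-critical, and fix $a\in\C$. No weight $\nu=\omega-\beta$ of $E$ vanishes on all simple coroots, since otherwise $\beta$ would violate \eqref{eq::inf}. For $\mu\in X$ we have
\[q(\mu+\nu)=q(\la)+2(\mu+\rho,\nu)+(\nu,\nu).\]
By Lemma \ref{lem::quadric}(b),(c), we can choose $\mu\in X^\circ$ such that $q(\mu+\nu)\neq a$ for all of the countably many weights $\nu$ of $E$.

The module $E\otimes M(\mu)$ has an exhaustive increasing filtration with factors $M(\mu+\nu)$. So $\Omega-a$ is injective on it, and hence on the smooth vectors of its completion. Since $Y$ is simple, $\varphi_\mu$ is injective. It therefore embeds the smooth module $E\otimes Y$ into that completion. Thus $a$ is not an eigenvalue of $\Omega$ on $E\otimes Y$.
\end{proof}

Write $J=J_f\sqcup J_\infty$, where $J_f$ and $J_\infty$ are the unions of the components of finite and of infinite type. Put
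\[K=\{i\in I\mid a_{ij}=0\text{ for all }j\in J_\infty\}.\]
Then $J_f\subseteq K$ and $K\cap J_\infty=\emptyset$. Let $\mf m=\mf l_{K\cup J_\infty}$ and $\mf v=\mf u_{K\cup J_\infty}$, with opposite nilradical $\mf v^-$. We have
\[\mf m=\g_K\oplus\mf k,\qquad\mf l=\mf l^K\oplus\mf k.\]
Here $\g_K$ is the Kac--Moody algebra of $K$, and $\mf l^K$ is its finite dimensional Levi subalgebra attached to $J_f$. The algebra $\mf k$ is the direct sum of an abelian algebra and of the $\g_C$, for the components $C$ of $J_\infty$.

Fix a simple Whittaker $\mf k$-module $Y_\infty$, with factors $Y_C$ as in Theorem \ref{thm::nonsing}(2). Define an exact functor on $\g_K$-modules by
\[\mc I(S)=U(\g)\otimes_{U(\mf m\oplus\mf v)}(S\boxtimes Y_\infty).\]

\begin{thm}\label{thm::ind}
If $S$ is a simple smooth $\g_K$-module, then $\mc I(S)$ is a simple $\g$-module.
\end{thm}
\begin{proof}
The $\mf m$-module $F=S\boxtimes Y_\infty$ is simple and smooth. So $\mf z(\mf m)$ acts semisimply on $\mc I(S)=U(\mf v^-)\otimes F$. By \eqref{eq::casLevi}, $\Omega$ acts on $\mc I(S)$ by a scalar.

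Suppose that there is a non-zero proper submodule. Its top $H_{K\cup J_\infty}$-eigenspace lies in $U(\mf v^-)_r\otimes F$ for some $r>0$, and is killed by $\mf v$. Take a $\mf z(\mf m)$-eigenvector $x$ in it. By \eqref{eq::casLevi}, $x$ is an eigenvector of the sum of the Casimir operators of the components of $K\cup J_\infty$.

The $\mf m$-module $U(\mf v^-)_r$ is integrable and lies in the category $\mc O$. By \cite[Theorem 10.7]{Kac90}, it is a direct sum of simple integrable highest weight modules. After projecting $x$, we may assume that $0\neq x\in E\otimes F$ for one such summand $E$. Let $-\beta$ be the highest weight of $E$, where $\beta\in\N\Pi$.

Since $r>0$, some $\alpha_i$ with $i\notin K\cup J_\infty$ occurs in $\beta$. The vertex $i$ is adjacent to a component $C$ of $J_\infty$. Write $\beta=\beta_C+\beta'$, with $\beta_C$ supported on $C$ and $\beta'$ supported outside $C$. The numbers $\langle\beta',\alpha_j^\vee\rangle$, for $j\in C$, are non-positive and not all zero. If $\beta$ vanished on all these coroots, then $\beta_C$ would violate \eqref{eq::inf}. Hence the $\g_C$-factor $E_C$ of $E$ satisfies the hypothesis of Lemma \ref{lem::noeig}.

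We may now write $E\otimes F=(E_C\otimes Y_C)\boxtimes F'$ and
\[(\Omega_C\otimes1+1\otimes\Omega'')x=ax,\]
for some operator $\Omega''$ on $F'$ and some $a\in\C$. The vectors $(1\otimes\phi)(x)$, for $\phi\in(F')^*$, form a non-zero finite dimensional subspace of $E_C\otimes Y_C$. The displayed equation shows that this subspace is $\Omega_C$-stable. So $\Omega_C$ has an eigenvector in $E_C\otimes Y_C$, contrary to Lemma \ref{lem::noeig}.
\end{proof}

\subsection{Backelin functor for components of finite type}\label{sect::bac}
In this subsection we assume that $J=J_f$. Then $\mf l$ is finite dimensional and reductive, and each eigenspace of $\ad H$ in $\g$ or in $U(\mf u^-)$ is finite dimensional. Put
\[M(\la,\zeta)=M(Y_{\mf l}(\la)),\qquad L(\la,\zeta)=L(Y_{\mf l}(\la)).\]
We call $\la$ {\em $J$-antidominant} if it is antidominant for $\mf l$.

Let $M$ be a subquotient of a Verma module. Its $H$-eigenspaces $M_a$ lie in the category $\mc O$ of $\mf l$, and we define
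\[\Gamma_\zeta(M)=\bigoplus_a\Gamma_{\mf l}(M_a)\subseteq\ov M.\]
This is a $\g$-submodule of $\ov M$, because $\mf n\cap\mf l$ acts nilpotently on each eigenspace of $\ad H$ in $\g$. By (B), the functor $\Gamma_\zeta$ is exact. The following proposition adapts \cite[Proposition 6.9]{B97}, and the compatibility with induction in \cite{CC25}, to our setting.

\begin{prop}\label{prop::bac}
We have $\Gamma_\zeta(M(\la))\cong M(\la,\zeta)$. Moreover, $\Gamma_\zeta(L(\la))\cong L(\la,\zeta)$ if $\la$ is $J$-antidominant, and $\Gamma_\zeta(L(\la))=0$ otherwise.
\end{prop}
\begin{proof}
The top $H$-eigenspace of $\Gamma_\zeta(M(\la))$ is $\Gamma_{\mf l}(M_{\mf l}(\la))\cong Y_{\mf l}(\la)$, and it is killed by $\mf u$. This gives a homomorphism $M(\la,\zeta)\to\Gamma_\zeta(M(\la))$. In depth $r$, it is the natural map
\[U(\mf u^-)_r\otimes\Gamma_{\mf l}(M_{\mf l}(\la))\longrightarrow\Gamma_{\mf l}\big(U(\mf u^-)_r\otimes M_{\mf l}(\la)\big),\]
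which is an isomorphism by (B).

By exactness, $\Gamma_\zeta(L(\la))$ is a quotient of $M(\la,\zeta)$. So it is generated by its part of depth zero, which is $\Gamma_{\mf l}(L_{\mf l}(\la))$. By (B), this part is simple if $\la$ is $J$-antidominant, and zero otherwise.

It remains to prove simplicity in the first case. The top $H$-eigenspace of a non-zero submodule is killed by $\mf u$, and so are all weight components of its vectors. But the $\mf u$-invariants of $L(\la)$ lie in depth zero. Hence the submodule meets $\Gamma_{\mf l}(L_{\mf l}(\la))$, and is the whole module.
\end{proof}

\subsection{Composition multiplicities}
We return to an arbitrary $\zeta$. Standard modules need not have finite length. For a simple module $L$, we let $[M:L]$ be the supremum, over all finite filtrations of $M$, of the number of factors isomorphic to $L$. This number is additive on short exact sequences, and on the category $\mc O$ it is the usual multiplicity.

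By Theorem \ref{thm::nonsing}, every simple Whittaker $\mf l$-module has the form
\[Y_\la=Y_{\mf l^K}(\la)\boxtimes Y_\infty,\]
for a weight $\la$ of $\g_K$ and a simple Whittaker $\mf k$-module $Y_\infty$. Write $M_K(\la)$ and $L_K(\la)$ for the Verma and simple highest weight modules over $\g_K$, and $\Pi_K$ for its simple roots. Our second main theorem applies to every standard module, including those with critical factors on $J_\infty$.

\begin{thm}\label{thm::mult}
Fix $Y_\infty$ and $\la$. The modules $L(Y_\mu)$, for $J_f$-antidominant $\mu\in\la-\N\Pi_K$, are pairwise non-isomorphic. Every simple subquotient of $M(Y_\la)$ is one of them, and for each such $\mu$,
\[[M(Y_\la):L(Y_\mu)]=[M_K(\la):L_K(\mu)].\]
\end{thm}
\begin{proof}
Suppose that $L(Y_\mu)\cong L(Y_{\mu'})$ for two such weights. Then $\mu$ and $\mu'$ lie in one dot-orbit of $W_{J_f}$, and they differ by an element of the root lattice. So they are conjugate under the integral Weyl group of $\mf l^K$. Both being antidominant, they are equal.

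Let $\Gamma_\zeta$ be the functor of Subsection \ref{sect::bac} for $\g_K$, and consider the exact functor $\Phi=\mc I\circ\Gamma_\zeta$. By Proposition \ref{prop::bac} and induction in stages, $\Phi(M_K(\mu))\cong M(Y_\mu)$ for every $\mu$. If $\mu$ is not $J_f$-antidominant, then $\Phi(L_K(\mu))=0$. If it is, then $\Phi(L_K(\mu))$ is simple by Proposition \ref{prop::bac} and Theorem \ref{thm::ind}. Being a quotient of $M(Y_\mu)$, it is then isomorphic to $L(Y_\mu)$.

Measure depth in $M_K(\la)$ by means of $\ad H$, and fix $D\geq0$. We claim that every subquotient $M$ of $M_K(\la)$ has a finite filtration in which each factor is either a simple highest weight module or zero in all depths at most $D$. The part of $M$ of depth at most $D$ has finite length over $\mf l^K$, and we induct on this length. If the part is non-zero, take a vector of maximal weight in it. This vector generates a highest weight submodule $M'$, with maximal submodule $M''$. The induction hypothesis applies to $M''$ and to $M/M'$, and the claim follows.

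Apply $\Phi$ to such a filtration of $M_K(\la)$. The result is a finite filtration of $M(Y_\la)$. Each factor $L_K(\mu)$ becomes $L(Y_\mu)$ or zero, according to whether or not $\mu$ is $J_f$-antidominant. Every other factor becomes a module concentrated in depths greater than $D$.

A simple subquotient of $M(Y_\la)$ which is non-zero in some depth at most $D$ cannot occur in a factor of the latter kind. Hence it is some $L(Y_\mu)$, and its multiplicity is the number of factors $L_K(\mu)$ in the original filtration. That number is $[M_K(\la):L_K(\mu)]$. Since $D$ is arbitrary, the theorem follows.
\end{proof}

\begin{ex}
Let $\g$ be affine and $\zeta$ singular. Then $J_\infty=\emptyset$ and $K=I$. At a non-critical level, Theorem \ref{thm::cls} shows that the modules $L(\mu,\zeta)$ exhaust all simple Whittaker modules. By Theorem \ref{thm::mult} and the character formula of Kashiwara and Tanisaki \cite{KT00}, their multiplicities in standard modules are computed by Kazhdan--Lusztig polynomials.
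\end{ex}

\begin{ex}
Let $J$ be the affine subdiagram $E_9=E_8^{(1)}$. If $\g$ has type $E_{10}$, then $K=\emptyset$, so every standard Whittaker module is simple, whatever the level of the inducing module. If $\g$ has type $E_{11}$, then $\g_K=\mf{sl}(2)$. Every standard Whittaker module then has length one or two, and this length equals that of the corresponding Verma module over $\mf{sl}(2)$.
\end{ex}

\end{document}
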